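\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\Cr}{\mathrm{C}^\ast_r}
\newcommand{\PHP}{\ensuremath{\mathrm{PHP}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\backslash}
\newcommand{\supp}{\operatorname{supp}}

\title{Selflessness without {\rm PHP} decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We construct finitely generated groups $G$ whose reduced \Cs-algebra is selfless, and in particular simple, although no subgroup of $G$ has Ozawa's property \PHP. Every non-elementary hyperbolic group has a quotient of this kind. In these groups, no Cayley graph of large degree combines nearly optimal spectral radius with nearly optimal vertex expansion. They also have Littlewood exponent at most $3$. The proof uses a norm estimate for Dehn fillings of hyperbolic groups that may be useful elsewhere.
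\end{abstract}

\section{Introduction}

A group $G$ is \Cs-simple if its reduced \Cs-algebra $\Cr(G)$ is simple. The first non-trivial example was found by Powers \cite{Po75}, who derived an averaging property for $\mathbb F_2$ from a paradoxical decomposition. Four decades later, Haagerup \cite{Ha16} and Kennedy \cite{Ke20} showed that this averaging property holds in every \Cs-simple group.

A stronger regularity property was introduced by Robert \cite{Ro25}. For countable $G$, the algebra $\Cr(G)$ is \emph{selfless} if its diagonal embedding into the norm ultrapower $\Cr(G)^\omega$ extends to a trace-preserving embedding of $\Cr(G*\Z)$ (see \cite[Theorem 2.6]{Ro25}). Selflessness implies simplicity, stable rank one and strict comparison \cite[Theorem 3.1]{Ro25}. Amrutam, Gao, Kunnawalkam Elayavalli and Patchell established it for many groups with rapid decay \cite{AGKP25}. Ozawa then returned to paradoxical decompositions and found a purely combinatorial sufficient condition, property \PHP\ \cite{Oz25}.

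Property \PHP\ has since been verified for the main families of \Cs-simple groups. These include acylindrically hyperbolic groups with trivial finite radical \cite{Oz25}, non-trivial linear groups with trivial amenable radical \cite{Vi26,Fl26}, vigorous groups \cite{Ar26}, and even free Burnside groups of large odd exponent \cite{Ca26}. It has also become a common hypothesis in the study of twisted group algebras and crossed products \cite{FKOP26,GJKPR26,Be26}. Flores \cite{Fl26} brought it into ring theory, where it yields primitive group rings, and proved that it passes to directed unions and to finite-index subgroups, as \Cs-simplicity does.

All of this suggests that \PHP, like the averaging property of Powers, might characterize \Cs-simplicity. That would prove selflessness for every \Cs-simple group. Failing this, one could expect \PHP\ to characterize selflessness. Our main result rules out both possibilities. The definition of \PHP\ is recalled in Section \ref{sec:php}.

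\begin{thm}\label{mainthm}
Every non-elementary hyperbolic group has a quotient $G$ such that $\Cr(G)$ is selfless and no subgroup of $G$ has property \PHP. In particular, there are finitely generated \Cs-simple groups without property \PHP.
\end{thm}

Starting from a hyperbolic group with Kazhdan's property (T), we obtain examples with property (T).

The obstruction is the following. Elements $t_1,\dots,t_n$ that witness \PHP\ behave like free generators in two ways: their sum has norm $O(\sqrt n)$ in the regular representation $\lambda$, and they enlarge every finite set by a factor close to $n$. In our groups, the first behavior excludes the second.

\begin{thm}\label{quant}
Every non-elementary hyperbolic group has a quotient $G$ such that $\Cr(G)$ is selfless and the following holds. For all $t_1,\dots,t_n\in G$, with $\Lambda=\|\sum_i\lambda(t_i)\|$, there are non-empty finite sets $E,E'\subseteq G$ such that
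\begin{align}
\Big|\bigcup_{i=1}^n t_iE\Big|&\leq\Big(n+1-\frac{n^2}{64\Lambda^2}\Big)|E|,\label{loss}\\
\sum_{i=1}^n|t_iE'\cap E'|&\geq\Big(\frac{n}{64\Lambda}-1\Big)|E'|.\label{dense}
\end{align}
\end{thm}

Inequality \eqref{loss} is reminiscent of Kahale's finite graphs, which are almost Ramanujan but lose half of the optimal expansion \cite{Ka95}. Here, such a loss occurs throughout the Cayley graphs of a single group. It makes \PHP\ fail by a polynomial margin: that property asks for decompositions of size $n$ whose multiplicity is $o(\sqrt n)$ (see Definition \ref{decomp}).

\begin{thm}\label{margin}
Let $G$ be as in Theorem \ref{quant}. For all sufficiently large $n$, every \PHP\ decomposition of size $n$ in a subgroup of $G$ has multiplicity greater than $\frac15n^{2/3}$.
\end{thm}

Our last application concerns the space $T_1(G)$ of Littlewood functions. A function $f\colon G\to\mathbb C$ belongs to $T_1(G)$ if $f(yx^{-1})=a(x,y)+b(x,y)$, with $\sup_x\sum_y|a(x,y)|$ and $\sup_y\sum_x|b(x,y)|$ finite. In their work on Dixmier's problem, Gerasimova, Gruber, Monod and Thom \cite{GGMT20} defined ${\rm Lit}(G)=\inf\{p:T_1(G)\subseteq\ell^p(G)\}$. They showed that this exponent exceeds $1$ for non-amenable groups, and they constructed a non-amenable group for which it is at most $20$.

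\begin{thm}\label{little}
If $G$ is as in Theorem \ref{quant}, then $G$ is non-amenable and ${\rm Lit}(G)\leq3$.
\end{thm}

We now describe the proof. The closest earlier construction is that of \cite{GGMT20}, where graphs of large degree are embedded in a group by graphical small cancellation. We use randomly labelled graphs, as in Gromov's work \cite{Gr03}, but we impose no small cancellation condition. We only ask that the fundamental group $H$ of the graph embed as a quasiconvex subgroup, and this allows degrees comparable to the inverse of the spectral radius. We then make $H$ finite through the iterated Dehn filling of Agol, Groves and Manning \cite[Appendix A]{Ag13}.

To retain selflessness, we show that both steps can be carried out with an arbitrarily small effect on any given finite list of norms (Propositions \ref{tempered} and \ref{filling}). These estimates are modelled on the proofs of rapid decay in \cite{Ha79,dH88,DS05}, and on the use of high powers in \cite{AGKP25}. See \cite{Ol05} for a related result on the spectral radius of random quotients, and \cite{AF26} for the group-theoretic form of selflessness in limits of hyperbolic groups.

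Our groups have torsion and are not finitely presented. We do not know whether they are completely selfless in the sense of \cite{Oz25}, and we do not decide whether every \Cs-simple group has a selfless \Cs-algebra.

\section{Property {\rm PHP}}\label{sec:php}

In this section we recall Ozawa's definition \cite{Oz25} and extract the two numerical consequences that we will contradict.

\begin{defn}[Ozawa]
A group $G$ has property \PHP\ if the following holds for each finite $F\subseteq G$, each $\varepsilon>0$ and all sufficiently large $n$. There are $t_1,\dots,t_n\in G$ and $C_i\subseteq D_i\subseteq G$ such that the sets $aC_i$ and $at_i^{-1}(G\setminus D_i)$, indexed by $a\in F$ and $1\le i\leq n$, are pairwise disjoint, and
$$
J(x)=\{i:x\in D_i\}\cup\{i:t_ix\notin C_i\}
$$
has at most $\varepsilon\sqrt n$ elements for every $x\in G$.
\end{defn}

Only the case $F=\{1\}$ will be needed.

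\begin{defn}\label{decomp}
A \emph{\PHP\ decomposition of size $n$} in $G$ consists of $t_1,\dots,t_n\in G$ and $C_i\subseteq D_i\subseteq G$ such that the sets $C_i$ are pairwise disjoint and the sets $t_i^{-1}(G\setminus D_i)$ are pairwise disjoint. Its \emph{multiplicity} is $\max_{x\in G}|J(x)|$.
\end{defn}

\begin{lem}\label{numerical}
Suppose that $t_1,\dots,t_n$ belong to a \PHP\ decomposition of multiplicity $\kappa$ in a subgroup of $G$. Then
$$
\Big\|\sum_{i=1}^n\lambda(t_i)\Big\|\leq2\sqrt n+\kappa
\qquad\text{and}\qquad
\Big|\bigcup_{i=1}^nt_iE\Big|\geq(n-\kappa)|E|
$$
for every finite $E\subseteq G$.
\end{lem}

\begin{proof}
Multiplying $C_i$ and $D_i$ by a right transversal, as in \cite[Lemma 2.2]{Fl26}, we may assume that the subgroup is $G$. Write
$$
\sum_i\lambda(t_i)=\sum_i1_{C_i}\lambda(t_i)+\sum_i\lambda(t_i)1_{t_i^{-1}(G\setminus D_i)}+\sum_i1_{D_i\setminus C_i}\lambda(t_i).
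$$
The terms of the first sum have orthogonal ranges, and so do the adjoints of the terms of the second. Each of these sums therefore has norm at most $\sqrt n$. If $t_ix\in D_i\setminus C_i$, then $i\in J(x)\cap J(t_ix)$. Hence, the matrix of the third sum has row and column sums at most $\kappa$, and the Schur test bounds its norm by $\kappa$.

For the second inequality, the disjointness of the $C_i$ gives
$$
\Big|\bigcup_it_iE\Big|\geq\sum_i|t_iE\cap C_i|=\sum_{x\in E}|\{i:t_ix\in C_i\}|\geq(n-\kappa)|E|,
$$
as required.
\end{proof}

\section{Norm estimates in hyperbolic groups}

Throughout this section, $\Gamma$ is a hyperbolic group with a finite symmetric generating set $S$. We write $|g|$ for the word length and $B_R$ for the ball of radius $R$.

For $H\leq\Gamma$ and $f\in\mathbb C\Gamma$, let $\|f\|_{H\bs\Gamma}$ be the norm of the operator
$$
(f\xi)(Hy)=\sum_{g\in\Gamma}f(g)\xi(Hyg)
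$$
on $\ell^2(H\bs\Gamma)$. If $G$ is a quotient of $\Gamma$, then $\|f\|_G$ is the norm of the image of $f$ in $\Cr(G)$. We call $f$ \emph{non-negative} if its coefficients are. For such $f$, the number $\|f\|_{H\bs\Gamma}$ increases with $f$ and with $H$, and it is unchanged when $H$ is replaced by a finite-index subgroup.

Let $\mu$ be a symmetric, finitely supported probability measure on $\Gamma$. Consider a finite connected simple graph $\Theta$ with a base vertex, whose oriented edges are labelled by elements of $\supp\mu$, with inverse labels on opposite edges. The label of a path is the product of the labels of its edges. Reading labels from the base vertex defines a map from the vertices of the universal cover of $\Theta$ to $\Gamma$.

\begin{defn}
We call $\Theta$ a \emph{$(\mu,d)$-core} if this map is an injective quasi-isometric embedding and $\Theta$ has at least $d/4$ times as many edges as vertices. We denote the image of the map by $Q_\Theta$, and the group of labels of closed paths at the base vertex by $H_\Theta$.
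\end{defn}

The subgroup $H_\Theta$ is free and quasiconvex. The vertices of $\Theta$ are identified with the points of $H_\Theta\bs Q_\Theta\subseteq H_\Theta\bs\Gamma$, and an edge labelled $g$ leads from $v$ to $vg$.

\begin{lem}\label{random}
Let $d\geq1$ be an integer with $d\|\mu\|_\Gamma\leq1/16$. There is a constant $\sigma$ such that, for every non-negative $\psi\in\mathbb C\Gamma$, there is a $(\mu,d)$-core $\Theta$ for which $Q_\Theta$ is $\sigma$-quasiconvex and
\begin{equation}\label{sparse}
\sum_{x'\in Q_\Theta}\psi(x^{-1}x')\leq2\|\psi\|_2\qquad\text{for all }x\in Q_\Theta.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=\|\mu\|_\Gamma$ and fix $a>0$ such that $|B_{a\ell}|\leq2^\ell$ for all $\ell\geq1$. The local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP90} provides $k_0$ and $c>0$ with the following property. If $g_1,\dots,g_m\in\supp\mu$, and every product of $\ell\leq k_0$ consecutive terms has length at least $a\ell$, then $|g_1\cdots g_m|\geq cm-1/c$. These constants do not depend on $\psi$. Choose $k\geq k_0$ so that $ck-1/c$ is positive and exceeds the length of every element of $\supp\psi$.

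Take a finite simple $d$-regular graph of girth greater than $k$, with $N$ vertices, and label its edges independently according to $\mu$. The label $w(p)$ of a reduced path $p$ of length $\ell\leq k$ has law $\mu^{*\ell}$, and $\|\mu^{*\ell}\|_2\leq\rho^\ell$. Let $\mathcal R_v$ be the set of reduced paths that start at $v$ and have length between $1$ and $k$. Call $v$ \emph{bad} if
$$
|w(p)|\leq a\cdot{\rm length}(p)\ \text{ for some }p\in\mathcal R_v,
\qquad\text{or}\qquad
\sum_{p\in\mathcal R_v}\psi(w(p))>\|\psi\|_2.
$$
The first event has probability at most $\sum_{\ell\geq1}(2d\rho)^\ell\leq1/7$. The sum in the second has expectation at most $\sum_{\ell\geq1}(d\rho)^\ell\|\psi\|_2$, so that event has probability at most $1/15$.

Consequently, some labelling has at most $N/4$ bad vertices. Deleting them leaves at least $dN/2-dN/4=dN/4$ edges. Let $\Theta$ be a remaining component with at least $d/4$ times as many edges as vertices.

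A reduced path of length $m\geq1$ in $\Theta$ has a label of length at least $cm-1/c$. This label is non-trivial: for $m\leq k$ because no vertex is bad, and for $m>k$ by the choice of $k$. Thus, $\Theta$ is a core. By the stability of quasi-geodesics, $Q_\Theta$ is quasiconvex with a constant independent of $\psi$. Finally, paths longer than $k$ do not contribute to \eqref{sparse}, the trivial path contributes $\psi(1)\leq\|\psi\|_2$, and the others contribute at most $\|\psi\|_2$.
\end{proof}

A suitable choice of $\psi$ makes the core almost invisible to any given non-negative elements.

\begin{prop}\label{tempered}
Let $\mu$ and $d$ be as in Lemma \ref{random}. For every finite set $\mathcal F$ of non-negative elements of $\mathbb C\Gamma$ and every $\varepsilon>0$, there is a $(\mu,d)$-core $\Theta$ such that
$$
\|f\|_{H_\Theta\bs\Gamma}\leq\|f\|_\Gamma+\varepsilon\qquad\text{for all }f\in\mathcal F.
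$$
\end{prop}

\begin{proof}
We first find a constant $C$ such that, for every $R\geq1$ and every non-negative $f$ supported in $B_R$, some core satisfies
\begin{equation}\label{poly}
\|f\|_{H_\Theta\bs\Gamma}\leq CR^3\|f\|_2.
\end{equation}

There is a constant $K$, depending only on $\Gamma$, $S$ and $\sigma$, with the following property. Let $Q\subseteq\Gamma$ be $\sigma$-quasiconvex, and let $\gamma_y,\gamma_z$ be shortest paths from $y,z\in\Gamma$ to $Q$. Call two points \emph{linked} if both lie in $Q$ or their distance is at most $K$. Then there are linked vertices $x\in\gamma_y$ and $x'\in\gamma_z$ with
\begin{equation}\label{aligned}
|y^{-1}x|+|x^{-1}x'|+|x'^{-1}z|\leq|y^{-1}z|+K.
\end{equation}
Indeed, if the endpoints of $\gamma_y$ and $\gamma_z$ in $Q$ are far apart, a geodesic from $y$ to $z$ passes near both of them, in that order, and we take these endpoints. Otherwise, we take $x$ and $x'$ near the center of the triangle formed by $y$, $z$ and one of the endpoints.

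Given $f$, define
$$
\varphi(w)=\Big(\sum f(uwv)^2\Big)^{1/2},
$$
where the sum runs over the pairs $(u,v)$ with $|u|+|w|+|v|\leq|uwv|+K$. In such a factorization of $g=uwv\in B_R$, the points $u$ and $uw$ lie at bounded distance from a fixed geodesic between $1$ and $g$. Hence, $g$ has $O(R^2)$ of these factorizations, and $\|\varphi\|_2=O(R)\|f\|_2$. Apply Lemma \ref{random} to $\psi(w)=\varphi(w)+\varphi(w^{-1})$, and write $H=H_\Theta$ and $Q=Q_\Theta$. Choose the paths $\gamma_y$ $H$-equivariantly.

Let $\xi,\eta\in\ell^2(H\bs\Gamma)$ be non-negative unit vectors, regarded as $H$-invariant functions on $\Gamma$. For an integer $j\geq0$, put
$$
\xi_j(x)=\Big(\sum_{y:\,\gamma_y(j)=x}\xi(y)^2\Big)^{1/2},
$$
and define $\eta_j$ in the same way. These are vectors of norm at most $1$ in $\ell^2(H\bs\Gamma)$. The number $\langle f\eta,\xi\rangle$ is the sum of $\xi(y)f(y^{-1}z)\eta(z)$ over the $H$-orbits of pairs $(y,z)$. Group its terms according to $j$, $j'$ and the linked points $x=\gamma_y(j)$, $x'=\gamma_z(j')$ given by \eqref{aligned}. The Cauchy--Schwarz inequality in the variable $(y,z)$ yields
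$$
\langle f\eta,\xi\rangle\leq\sum_{0\leq j,j'\leq R+K}\ \sum_{(x,x')}\xi_j(x)\,\psi(x^{-1}x')\,\eta_{j'}(x'),
$$
where the inner sum runs over the $H$-orbits of linked pairs. By \eqref{sparse}, the symmetric kernel in this sum has row sums at most $(2+|B_K|)\|\psi\|_2$. The Schur test now proves \eqref{poly}.

To finish, we may assume that $0\notin\mathcal F$. Apply \eqref{poly} to
$$
f_m=\sum_{f\in\mathcal F}\|f\|_\Gamma^{-2m}(f^*f)^m,
$$
which is supported in a ball of radius $O(m)$ and satisfies $\|f_m\|_2\leq|\mathcal F|$. For the resulting core and every $f\in\mathcal F$, we obtain
$$
\big(\|f\|_{H_\Theta\bs\Gamma}/\|f\|_\Gamma\big)^{2m}\leq\|f_m\|_{H_\Theta\bs\Gamma}=O(m^3).
$$
It suffices to take $m$ large.
\end{proof}

Our next goal is to make $H_\Theta$ finite. The \emph{height} of $H\leq\Gamma$ is the largest number of distinct cosets $g_iH$ for which $\bigcap_ig_iHg_i^{-1}$ is infinite, and it is $0$ if $H$ is finite. Quasiconvex subgroups have finite height \cite{GMRS98}. A group is \emph{virtually special} if a finite-index subgroup is the fundamental group of a compact special cube complex. Finitely generated free groups are examples.

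We also use the \emph{cusped space} of a group relative to a non-empty finite family $\mathcal P$ of subgroups \cite{GM08}. Enlarge $S$ so that it contains generators for each $P\in\mathcal P$. The cusped space is the graph obtained from the Cayley graph by attaching, along each coset $gP$, a combinatorial \emph{horoball} with vertex set $gP\times\{0,1,2,\dots\}$. Every vertex lies in a horoball, and a horoball can only be entered through its coset. Two group elements at distance at most $r$ in the cusped space have word distance at most $r2^r$. It follows that the number of horoballs meeting a ball of radius $r$ is bounded in terms of $r$, $|S|$ and $|\mathcal P|$.

The following statement collects the results on Dehn filling that we need. Bars denote images in the quotient.

\begin{thm}[Agol--Groves--Manning, Wise]\label{agm}
Let $H\leq\Gamma$ be an infinite, virtually special, quasiconvex subgroup of infinite index. There are a non-empty finite family $\mathcal P$ of quasiconvex subgroups of $\Gamma$ and an integer $\delta\geq1$ with the following property. For each finite $B\subseteq\Gamma$, there are finite-index normal subgroups $N_P\triangleleft P$, each conjugate into $H$, such that the quotient $\bar\Gamma$ of $\Gamma$ by their normal closure satisfies:
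\begin{enumerate}
\item $\bar\Gamma$ is hyperbolic, and $\bar H$ is quasiconvex, virtually special and of smaller height than $H$;
\item the kernel of $P\to\bar\Gamma$ is $N_P$, for each $P\in\mathcal P$;
\item if $L\in\mathcal P\cup\{H\}$ and $g\in B\setminus L$, then $\bar g\notin\bar L$;
\item the cusped space $X$ of $(\bar\Gamma,\bar{\mathcal P})$ has $\delta$-slim triangles, and every vertex $x$ of a geodesic with endpoints in $\bar H$ satisfies $d_X(x,\bar H)\leq d_X(x,\bar\Gamma)+\delta$.
\end{enumerate}
\end{thm}

Here, $\mathcal P$ is the peripheral structure induced by $H$, and $\bar\Gamma$ is a sufficiently long, peripherally finite $H$-filling. The existence of arbitrarily long such fillings satisfying (1) is the inductive step in the proof of \cite[Theorem A.1]{Ag13}. It relies on Wise's malnormal special quotient theorem \cite{Wi21}, applied to $H$. Item (2) is part of the Dehn filling theorem \cite{Os07,GM08}. Items (3) and (4) are the separation, uniform hyperbolicity and uniform relative quasiconvexity statements of \cite[Sections 2 and 4]{AGM09}. For groups with torsion, see \cite[Appendix A]{Ag13}, \cite[Section 7]{AGM16} and \cite[Section 4]{GM21}. It is important for us that $\delta$ does not depend on $B$.

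\begin{prop}\label{filling}
Let $H\leq\Gamma$ be quasiconvex and virtually special. For every finite set $\mathcal F$ of non-negative elements of $\mathbb C\Gamma$ and every $\varepsilon>0$, there is a hyperbolic quotient $\Gamma'$ of $\Gamma$ in which $H$ has finite image and
$$
\|f\|_{\Gamma'}\leq\|f\|_{H\bs\Gamma}+\varepsilon\qquad\text{for all }f\in\mathcal F.
$$
\end{prop}

\begin{proof}
We argue by induction on the height. If $H$ is finite, take $\Gamma'=\Gamma$, and if it has finite index, take $\Gamma'=\{1\}$. In the remaining case, Theorem \ref{agm} applies. We claim that there is a constant $C$ such that, for every integer $R\geq1$, one of its quotients satisfies
\begin{equation}\label{linear}
\|f\|_{\bar H\bs\bar\Gamma}\leq(1+CR)\|f\|_{H\bs\Gamma}
\end{equation}
for all non-negative $f=f^*$ supported in $B_R$. Granting this, apply \eqref{linear} to the elements $(f^*f)^m$, with $f\in\mathcal F$ and $m$ large. Taking roots gives $\|f\|_{\bar H\bs\bar\Gamma}\leq\|f\|_{H\bs\Gamma}+\varepsilon/2$, and the inductive hypothesis for $\bar H\leq\bar\Gamma$ completes the proof.

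To prove the claim, choose $r$, independently of the quotient, so that group elements at cusped distance at most $3R+13\delta$ have word distance at most $r$. Apply Theorem \ref{agm} with $B=B_{2(r+R)}$, and put $M=\|f\|_{H\bs\Gamma}$. By (2) and (3), the natural maps
$$
H\bs HB_{r+R}\to\bar H\bs\bar\Gamma
\qquad\text{and}\qquad
N_P\bs PB_{r+R}\to\bar\Gamma
$$
are injective. Moreover, $\|f\|_{N_P\bs\Gamma}\leq M$, because $N_P$ is conjugate into $H$. Therefore,
\begin{equation}\label{local}
\text{the compressions of $f$ to $\ell^2(\bar H\bs\bar H\bar B_r)$ and to each $\ell^2(g\bar P\bar B_r)$ have norm at most $M$.}
\end{equation}
We will cover all pairs of nearby points by sets of these two types, with multiplicity $O(R)$.

For each $y\in\bar\Gamma$, choose a point $h_y\in\bar H$ and a geodesic $[y,h_y]$ in $X$, equivariantly under $\bar H$. Let $\mathcal L(y)$ be the set of horoballs that come within $2\delta$ of the initial segment of length $2R+5\delta$ of this geodesic (or of the whole geodesic, if it is shorter). Then $|\mathcal L(y)|\leq CR$, where $C$ depends only on $\delta$, $|S|$ and $|\mathcal P|$. If $\beta$ is the horoball over $g\bar P$, then
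$$
U_\beta=\{y\in\bar\Gamma:\beta\in\mathcal L(y)\}\subseteq g\bar P\bar B_r.
$$

Let $y,z\in\bar\Gamma$ have word distance at most $R$. Suppose first that $y$ is within $R+6\delta$ of a geodesic with endpoints in $\bar H$. Then (4) gives $d_X(y,\bar H)\leq2R+13\delta$, so $y,z\in\bar H\bar B_r$. Otherwise, let $x$ be the vertex of $[y,h_y]$ at distance $R+3\delta$ from $y$. It is more than $2\delta$ away from $[y,z]$ and from $[h_y,h_z]$. Since quadrilaterals are $2\delta$-slim, $x$ is within $2\delta$ of a point of $[z,h_z]$, and that point is within $2R+5\delta$ of $z$. Hence, $y,z\in U_\beta$ for any horoball $\beta$ containing $x$.

Now let $\xi\in\ell^2(\bar H\bs\bar\Gamma)$ be a non-negative unit vector, regarded as a function on $\bar\Gamma$. The group $\bar H$ acts freely on $\bar\Gamma$, and its stabilizer $\bar H_\beta$ of a horoball is finite, because the groups $\bar P$ are finite. Letting $\beta$ run over representatives of the $\bar H$-orbits of horoballs, the preceding paragraph and \eqref{local} give
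\begin{align*}
\langle f\xi,\xi\rangle
&\leq M+\sum_\beta\frac1{|\bar H_\beta|}\sum_{y,z\in U_\beta}\xi(y)\bar f(y^{-1}z)\xi(z)\\
&\leq M+M\sum_\beta\frac1{|\bar H_\beta|}\sum_{y\in U_\beta}\xi(y)^2\\
&=M+M\sum_{y\in\bar H\bs\bar\Gamma}|\mathcal L(y)|\,\xi(y)^2\leq(1+CR)M.
\end{align*}
As $f$ is non-negative and self-adjoint, this proves \eqref{linear}.
\end{proof}

\section{Proof of the main results}

Let $\mathcal H$ be the class of non-elementary hyperbolic groups without non-trivial finite normal subgroups. A \emph{neighborhood} of $\Gamma\in\mathcal H$ is a set of the form
$$
\{G\text{ a quotient of }\Gamma:\ \|f\|_G\leq\|f\|_\Gamma+\varepsilon\text{ for all }f\in\mathcal F\},
$$
where $\varepsilon>0$ and $\mathcal F$ is a finite set of non-negative elements of $\mathbb C\Gamma$. We first show that each instance of \eqref{loss} or \eqref{dense} can be enforced inside any neighborhood.

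\begin{lem}\label{step}
Let $\Gamma\in\mathcal H$ and $t_1,\dots,t_n\in\Gamma$. Every neighborhood of $\Gamma$ contains a group $\Gamma'\in\mathcal H$ such that, in every quotient $G$ of $\Gamma'$, the images of the $t_i$ satisfy \eqref{loss} for some non-empty finite set. The same statement holds with \eqref{dense} in place of \eqref{loss}.
\end{lem}

\begin{proof}
Put $\Lambda=\|\sum_it_i\|_\Gamma$. This norm can only increase in a quotient, so it suffices to obtain the inequalities with this value of $\Lambda$. For \eqref{loss}, set
$$
\mu=\frac1{n^2}\sum_{i,j}t_i^{-1}t_j,\qquad d=\Big\lfloor\frac{n^2}{16\Lambda^2}\Big\rfloor.
$$
For \eqref{dense}, set
$$
\mu=\frac1{2n}\sum_i(t_i+t_i^{-1}),\qquad d=\Big\lfloor\frac{n}{16\Lambda}\Big\rfloor.
$$
In both cases $d\|\mu\|_\Gamma\leq1/16$. If $d=0$, the desired inequality is trivial, so assume that $d\geq1$.

By Kesten's criterion, we can shrink the neighborhood so that all of its members are non-amenable. Propositions \ref{tempered} and \ref{filling} provide a $(\mu,d)$-core $\Theta$ and a hyperbolic group in the neighborhood in which $H=H_\Theta$ has finite image. Dividing this group by its maximal finite normal subgroup does not change the norms of non-negative elements. Let $\Gamma'\in\mathcal H$ be the result.

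Let $V\subseteq H\bs\Gamma$ be the vertex set of $\Theta$. In the first case, orient each edge of $\Theta$, say from $v$ to $v'$, and write its label as $t_i^{-1}t_j$. Joining $(v,i)$ to $(v',j)$ defines a graph on $V\times\{1,\dots,n\}$ with as many edges as $\Theta$. This graph is a forest, since a cycle would project to a non-trivial reduced path in $\Theta$ whose label telescopes to $1$. The map $(v,i)\mapsto vt_i^{-1}$ is constant on its components. Counting them gives
\begin{equation}\label{coreloss}
\Big|\bigcup_iVt_i^{-1}\Big|\leq\Big(n-\frac d4\Big)|V|.
\end{equation}
In the second case, each edge of $\Theta$ joins some $v\in V$ to some $vt_i\in V$. Since $\Theta$ is simple,
\begin{equation}\label{coredense}
\sum_i|V\cap Vt_i^{-1}|\geq\frac d4|V|.
\end{equation}

Let $G$ be a quotient of $\Gamma'$, and let $\bar H$ be the finite image of $H$ in $G$. For $y\in G$, let $\nu(y)$ be the number of points of $V$ that map to $\bar Hy$. Then $\sum_y\nu(y)=|\bar H||V|$, and $\nu(yt_i)$ counts the points of $Vt_i^{-1}$ that map to $\bar Hy$. Thus, \eqref{coreloss} and \eqref{coredense} imply, respectively,
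$$
\sum_y\max_i\nu(yt_i)\leq\Big(n-\frac d4\Big)\sum_y\nu(y),
\qquad
\sum_{y}\sum_i\min\{\nu(y),\nu(yt_i)\}\geq\frac d4\sum_y\nu(y).
$$
Each side is the sum of the corresponding expressions for the indicator functions of the finite sets $\{\nu\geq m\}$, $m\geq1$. Hence, one of these sets, say $A$, is non-empty and satisfies
$$
\Big|\bigcup_iAt_i^{-1}\Big|\leq\Big(n-\frac d4\Big)|A|,
\qquad\text{respectively}\qquad
\sum_i|A\cap At_i^{-1}|\geq\frac d4|A|.
$$
The set $A^{-1}$ is as required.
\end{proof}

The next lemma shows that a neighborhood can preserve any finite part of selflessness. For $x\in\mathbb C[\Gamma*\Z]$ and $g\in\Gamma$, let $x(g)$ be the image of $x$ under the retraction $\Gamma*\Z\to\Gamma$ that sends the generator of $\Z$ to $g$. We write $\tau_G$ for the canonical trace of $G$.

\begin{lem}\label{persist}
Let $\Gamma\in\mathcal H$, let $\Omega\subseteq\mathbb C[\Gamma*\Z]$ be finite, and let $\varepsilon>0$. There are $g\in\Gamma$ and a neighborhood of $\Gamma$ all of whose members $G$ satisfy
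$$
\|x(g)\|_G\leq\|x\|_{G*\Z}+\varepsilon
\qquad\text{and}\qquad
\tau_G(x(g))=\tau_{G*\Z}(x)
\qquad\text{for all }x\in\Omega.
$$
\end{lem}

\begin{proof}
We use two known facts. First, $\Gamma$ has rapid decay \cite{dH88}: there is a polynomial $p$ such that $\|y\|_\Gamma\leq p(R)\|y\|_2$ for all $y$ supported in $B_R$. Second, by \cite[Section 3]{AGKP25}, there are retractions $\Gamma*\Z\to\Gamma$ that map the ball of radius $r$ injectively into a ball of radius $L(r)$, where $\liminf_rL(r)^{1/r}=1$.

Suppose that the elements of $\Omega$ are supported in the ball of radius $s\geq1$. Let $g$ define the $r$-th retraction, and put $m=\lfloor r/(2s)\rfloor$. As in \cite{AGKP25}, we have
$$
\|x(g)\|_\Gamma^{2m}\leq p(L(r))\,\|(x^*x)^m\|_2\leq p(L(r))\,\|x\|_{\Gamma*\Z}^{2m}.
$$
We can therefore fix $g$ such that $\|x(g)\|_\Gamma\leq\|x\|_{\Gamma*\Z}+\varepsilon/3$ and $\tau_\Gamma(x(g))=\tau_{\Gamma*\Z}(x)$ for all $x\in\Omega$.

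Let $y=x(g)$ with $x\in\Omega$, and suppose that $y\neq0$. Let $f_k$ be obtained from $(y^*y)^k$ by taking absolute values of the coefficients. If $\|f_k\|_G\leq2\|f_k\|_\Gamma$, then rapid decay gives
$$
\|y\|_G^{2k}\leq\|f_k\|_G\leq q(k)\|f_k\|_2\leq q(k)\|y\|_\Gamma^{2k},
$$
for a polynomial $q$ that does not depend on $G$. Fixing $k$ large, we find a neighborhood on which $\|x(g)\|_G\leq\|x(g)\|_\Gamma+\varepsilon/3$ for all $x\in\Omega$.

Finally, the normal closure of any $1\neq h\in\Gamma$ is non-amenable, so it carries a finitely supported probability measure of norm less than $1$. In a quotient that kills $h$, this measure has norm $1$. Hence, after shrinking the neighborhood, the maps $\Gamma\to G$, and with them the maps $\Gamma*\Z\to G*\Z$, are injective on any prescribed finite sets. For large enough sets, the traces in the statement are unchanged. Moreover, $\|x\|_{G*\Z}\geq\|x\|_{\Gamma*\Z}-\varepsilon/3$, since norms are approximately attained on finitely supported vectors. Combining the three norm estimates proves the lemma.
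\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\Gamma_1\in\mathcal H$ be the quotient of the given group by its maximal finite normal subgroup. Enumerate the elements $x_1,x_2,\dots$ of $\mathbb C[\Gamma_1*\Z]$ with coefficients in $\mathbb Q(i)$. Enumerate also all \emph{tasks}, where a task consists of a finite tuple in $\Gamma_1$ and one of the inequalities \eqref{loss}, \eqref{dense}.

We construct surjections $\Gamma_1\to\Gamma_2\to\cdots$ in $\mathcal H$. Given $\Gamma_k$, apply Lemma \ref{persist} to the images of $x_1,\dots,x_k$, with $\varepsilon=1/k$. This gives $g_k\in\Gamma_k$ and a neighborhood $\mathcal U_k$ of $\Gamma_k$. Inductively, $\Gamma_k$ satisfies strictly the finitely many inequalities that define $\mathcal U_1,\dots,\mathcal U_k$. By Lemma \ref{step}, it has a quotient $\Gamma_{k+1}\in\mathcal H$ that still satisfies them strictly, and all of whose quotients fulfill the $k$-th task.

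Let $G$ be the direct limit. It fulfills every task, which proves \eqref{loss} and \eqref{dense}. For non-negative $f$, we have
$$
\|f\|_G=\sup_m\tau_G\big((f^*f)^m\big)^{1/2m}=\sup_k\|f\|_{\Gamma_k},
$$
because each of these moments is already attained in some $\Gamma_k$. Therefore, $G\in\mathcal U_k$ for all $k$. Approximating in the $\ell^1$-norm by the images of the $x_j$, we conclude that
\begin{equation}\label{strong}
\limsup_k\|x(g_k)\|_G\leq\|x\|_{G*\Z}
\qquad\text{and}\qquad
\lim_k\tau_G(x(g_k))=\tau_{G*\Z}(x)
\end{equation}
for all $x\in\mathbb C[G*\Z]$. Thus, $x\mapsto(x(g_k))_k$ extends to a trace-preserving $*$-homomorphism $\Cr(G*\Z)\to\Cr(G)^\omega$. It restricts to the diagonal embedding on $\Cr(G)$, and it is injective because $\tau_{G*\Z}$ is faithful. Hence, $\Cr(G)$ is selfless.
\end{proof}

The other theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{margin}]
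Consider a decomposition of size $n$ and multiplicity $\kappa$. Lemma \ref{numerical} and \eqref{loss} give
$$
\kappa+1\geq\frac{n^2}{64(2\sqrt n+\kappa)^2}.
$$
If $\kappa\leq\frac15n^{2/3}$, the right-hand side is at least $\big(\frac{25}{64}-o(1)\big)n^{2/3}$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $G$ as in Theorem \ref{quant}. A subgroup with property \PHP\ would have decompositions of every large size $n$ with multiplicity at most $\sqrt n$, contradicting Theorem \ref{margin}. The algebra $\Cr(G)$ is selfless, and hence simple by \cite[Theorem 3.1]{Ro25}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
The group $G$ is non-trivial and \Cs-simple, so it is non-amenable. Let $f\in T_1(G)$, scaled so that both suprema in the definition are at most $1$. Let $m\geq1$, and let $t_1,\dots,t_n$ be distinct elements with $|f(t_i)|\geq2/m$.

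At each pair $(x,t_ix)$, we have $|a|\geq1/m$ or $|b|\geq1/m$. The indicator matrix of these pairs is therefore a sum of two $\{0,1\}$-matrices, one with row sums at most $m$ and the other with column sums at most $m$. All their row and column sums are at most $n$. It follows that $\Lambda\leq2\sqrt{mn}$, and that $\sum_i|t_iE'\cap E'|\leq2m|E'|$ for every finite $E'$. By \eqref{dense},
$$
3m\geq2m+1\geq\frac1{128}\sqrt{n/m}.
$$
Hence, $|\{g:|f(g)|\geq2/m\}|\leq384^2m^3$ for all $m\geq1$, and $f\in\ell^p(G)$ for every $p>3$.
\end{proof}

\begin{rem}
The spectral half of Lemma \ref{numerical} is attained in $G$. Indeed, applying \eqref{strong} to a sum of $n\geq2$ free elements of $G*\Z$ produces $t_1,\dots,t_n\in G$ with $\Lambda\leq2\sqrt n$. By \eqref{loss}, every such tuple enlarges some finite set by a factor of at most $\frac{255}{256}n+1$.
\end{rem}

\end{document}
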